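\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\TT}{\underline T}
\newcommand{\GG}{\underline G}
\newcommand{\CP}{\underline\Sigma}
\newcommand{\rt}{{\bullet}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Semistable types via pointed trees]
{Semistable types of hyperelliptic curves via pointed trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the correspondence of Dokchitser, Dokchitser,
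Maistret and Morgan between hyperelliptic graphs, BY trees and cluster
pictures. A cluster picture of genus $g$ is a tree with $2g+2$ legs
together with a point on it, and the moves that define equivalence slide
the point along the tree. This observation replaces the case analysis of
the original proof. The argument covers every genus, with or without
metrics, and also gives the comparison of automorphism groups and homology
lattices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C: y^2=f(x)$ be a hyperelliptic curve of genus $g$ over a discretely
valued field of odd residue characteristic. Its semistable type can be
recorded by the dual graph of its stable reduction, by the quotient of that
graph by the hyperelliptic involution, or by the way the roots of $f$ fall
into discs. Dokchitser, Dokchitser, Maistret and Morgan \cite{DDMM}
axiomatised these three objects and proved that they carry the same
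information. Our aim is to give a simpler, self-contained proof of their
theorem.

\subsection{Correspondence}

The definitions are recalled in \S\ref{s:objects}. The main theorem of
\cite{DDMM} and its refinement are as follows. Both hold in every genus,
for metric and for non-metric objects.

\begin{theorem}[Main correspondence]\label{main}
The following sets are in explicit, genus-preserving bijection:
\begin{itemize}
\item isomorphism classes of closed hyperelliptic graphs,
\item isomorphism classes of closed BY trees,
\item equivalence classes of cluster pictures.
\end{itemize}
Up to isomorphism, each equivalence class contains exactly one balanced
cluster picture.
\end{theorem}

\begin{theorem}[Open correspondence]\label{open}
Isomorphism classes of open hyperelliptic graphs, of open BY trees and of
cluster pictures are in explicit, genus-preserving bijection. This bijection
respects equivalence, and on taking cores it induces that of
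Theorem~\ref{main}.
\end{theorem}

The proof uses a fourth object, a \emph{stable tree} $S$ with $2g+2$ legs,
which one may think of as the tree spanned by the branch points of
$C\to\mathbb P^1$. The BY tree is $S$ coloured by parity, with its legs cut
off, and the hyperelliptic graph is a double cover of the BY tree. A cluster
picture is $S$ \emph{seen from a point} $p$, the place where $x=\infty$ joins
it. The point may be a vertex, may lie inside an edge or a leg, or may be the
far end of a leg. Each elementary move on cluster pictures slides $p$ between
an extremity of an edge and its interior. So the equivalence class remembers
exactly $S$, because $S$ is connected.

In \cite[\S5]{DDMM}, cores and equivalence are handled by listing 16
possible neighbourhoods of $\infty$ and following the moves through the list,
with genus~1 checked from tables. Here neither the list nor the tables are
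needed. The induction on cluster sizes in \cite[\S4]{DDMM} is replaced by the
uniqueness of the parity colouring.

\subsection{Invariants}

Each of the three objects has an automorphism group and a lattice $\Lambda$,
which carries a pairing in the metric case. Their comparison, in the form
proved in \cite[\S\S4--6]{DDMM}, can be read off from the same constructions.

\begin{theorem}\label{inv}
Let $G$, $T$ and $\Sigma$ match under Theorem~\ref{open}, and let $\tilde G$,
$\tilde T$ be the cores. A section of $G\to G/\langle\iota\rangle$ determines
\begin{enumerate}
\item isomorphisms $\Aut G\cong\Aut T\cong\Aut\Sigma$;
\item equivariant isomorphisms
$\Lambda_{\tilde G}\cong\Lambda_{\tilde T}\cong\Lambda_G\cong\Lambda_T\cong
\Lambda_\Sigma$ that respect the pairings, and so identify the Tamagawa
groups $\Lambda^\vee/\Lambda$ when the pairings are integral.
\end{enumerate}
If $\Sigma$ is balanced, then $\Aut\Sigma\to\Aut\tilde G$ is onto. Its kernel
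is trivial if the top cluster is \"ubereven, and otherwise has order $2$,
generated by the sign on the top cluster.
\end{theorem}

\medskip\noindent{\bf Related work.}
The three theorems are due to \cite{DDMM}, and our bijections are the ones
defined there. From that paper we also take the double cover, the formula
for the number of roots at a vertex together with its summation, the link
between balanced pictures and centres, and the basis of paths for $\Lambda$.

Stable trees and the parity rule come from the theory of admissible covers
\cite{HM}; see also Bosch \cite{Bosch}. The resulting map from trees to dual
graphs is described by Chaudhuri \cite[\S3.1]{Ch}, who notes that it is
injective, and with metrics by Bolognese, Brandt and Chua \cite[\S2]{BBC}.
Closest to our approach is Cowland Kellock \cite[\S3]{CK}, who shows that $S$
(her `stable model tree') and the BY tree determine each other, and deduces
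the invariance of $S$ under equivalence from that of the BY tree. We argue in
the opposite direction, showing directly that $S$ is a complete invariant.
The passage from nested sets to rooted trees is standard \cite{SS}, and the
centre in Proposition~\ref{balanced} is a version of Jordan's centroid
\cite{Jordan}. No result from these works is assumed below.

\subsection{Layout}
\S\ref{s:objects} contains the definitions. Theorems \ref{main} and
\ref{open} are proved in \S\ref{s:open} and \S\ref{s:closed}, and
Theorem~\ref{inv} in \S\ref{s:inv}.

\subsection{Notation}
Graphs are finite and connected. They may have loops, multiple edges and
\emph{open} edges, which have only one end attached; the other edges are
\emph{closed}. Isomorphisms act on vertices and half-edges, so they can
reverse a loop. A \emph{metric} gives each closed edge a positive length, and
isomorphisms must then preserve it. To \emph{erase} a vertex of degree~2 is
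to merge its two edges, adding their lengths if both are closed.

We write everything in the metric case. For the non-metric case, ignore the
lengths and do not distinguish between interior points of one edge.

\section{Hyperelliptic graphs, BY trees and cluster pictures}
\label{s:objects}

Apart from stable trees, the notions in this section are those of
\cite[\S3]{DDMM}.

\subsection{Hyperelliptic graphs and BY trees}

\begin{definition}[Hyperelliptic graph]
This is a graph $G$ with a genus $g(v)\in\Z_{\ge0}$ at each vertex and an
automorphism $\iota$ with $\iota^2=1$, such that
\begin{itemize}
\item[(G1)] $\iota$ fixes every vertex of positive genus;
\item[(G2)] every vertex of genus 0 has degree at least 3;
\item[(G3)] at most $2g(v)+2$ edges at $v$ are fixed pointwise by $\iota$;
\item[(G4)] the space $G/\langle\iota\rangle$ is a tree.
\end{itemize}
The quotient must have no open edge ($G$ is \emph{closed}) or exactly one
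($G$ is \emph{open}). One also admits the \emph{circle}, made of two fixed
vertices of genus 0 and two edges swapped by $\iota$. Isomorphisms preserve
genera and commute with $\iota$. The \emph{genus} of $G$ is
$\rk H_1(G)+\sum g(v)$.
\end{definition}

\begin{definition}[BY tree]
This is a tree $T$ with no open edge (\emph{closed}) or one (\emph{open}),
with a genus $g(v)\in\Z_{\ge0}$ at each vertex, and with each vertex and edge
coloured blue or yellow. Writing $b(v)$ and $y(v)$ for the numbers of blue
and yellow edges at $v$, one requires:
\begin{itemize}
\item[(T1)] if $v$ is yellow, then $g(v)=b(v)=0$ and $y(v)\ge3$;
\item[(T2)] if $v$ is blue and $g(v)=0$, then $y(v)\ge1$;
\item[(T3)] $b(v)\le 2g(v)+2$.
\end{itemize}
The blue part $T_b$ is a subgraph, possibly disconnected. It is non-empty,
since some vertex has degree at most 2. The \emph{genus} of $T$ is
$\rk H_1(T,T_b)+\sum g(v)$. If $T_b$ has $c$ components, then, as $T$ is
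contractible,
\begin{equation}\label{genusT}
  g(T)=c-1+\sum g(v).
\end{equation}
\end{definition}

\begin{definition}[Core]
A \emph{closed subobject} of $G$ or $T$ is a subgraph without open edges,
$\iota$-stable in the case of $G$, which becomes a closed hyperelliptic graph
or BY tree once its vertices of genus 0 and degree 2 are erased. In $T$, one
erases only those whose two edges have the colour of the vertex. In $G$, if a
circle results, its two fixed points are taken as its vertices.

The \emph{core} of an open object is its largest closed subobject. Open
objects are \emph{equivalent} when their cores are isomorphic.
\end{definition}

\subsection{Cluster pictures}

\begin{definition}[Cluster picture]
This is a family $\Sigma$ of non-empty subsets (\emph{clusters}) of a finite
set $X$ (of \emph{roots}), which includes $X$ and all singletons, and in which
any two members are nested or disjoint. Its \emph{genus} $g$ is defined by
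$|X|\in\{2g+1,2g+2\}$.

The \emph{children} $\ft<\s$ of $\s$ are the maximal clusters strictly inside
$\s$. A cluster is \emph{odd} or \emph{even} according to its size,
\emph{proper} if it is not a singleton, and \emph{\"ubereven} if it is proper
and all its children are even. A \emph{metric} assigns a distance
$\delta(\ft,\s)>0$ to each pair of proper clusters $\ft<\s$. It extends to all
pairs of proper clusters by adding along shortest chains.
\end{definition}

\begin{definition}[Equivalence]\label{moves}
Equivalence of cluster pictures is generated by isomorphisms and by the
following moves and their inverses:
\begin{itemize}
\item[(a)] if $X$ is even and has at least three children, choose $\s<X$ and
add the cluster $X\setminus\s$;
\item[(b)] if $X$ is odd, add a root $r$ and the clusters $\{r\}$ and
$X\cup\{r\}$.
\end{itemize}
Match each old proper cluster with itself, except that in (a) the old $X$ is
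matched with $X\setminus\s$. The new picture may have any metric for which
this matching preserves distances. (These are moves (i) and (iii) of
\cite{DDMM}, and their inverses are moves (ii) and (iv).)
\end{definition}

\begin{definition}[Balanced]
A cluster picture is \emph{balanced} if $|X|=2g+2$ and either all children of
$X$ have size at most $g$, or $X$ has two children of size $g+1$. In the
second case we require these, if proper, to be equidistant from
$X$.\footnote{This is not stated in \cite{DDMM}, but uniqueness in the metric
case needs it, since the moves preserve only the sum of the two distances;
cf.\ \cite{M2D2}.}
\end{definition}

\begin{convention}[Genus 0]
The two pictures with $|X|\le2$ are equivalent. The one with $|X|=1$ is
matched with a blue vertex of genus 0 with a blue open edge, and with the
graph consisting of a vertex of genus 0 and a fixed open edge. For $|X|=2$ the
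open edge of the tree is yellow, and the graph has two swapped open edges. The
core is in each case the bare vertex. These \emph{trivial} objects are
admitted regardless of the axioms, and the three theorems are immediate for
them. From now on all objects and subobjects are non-trivial.
\end{convention}

\subsection{Stable trees}

\begin{definition}[Stable tree]
This is a tree whose vertices all have degree at least 3, with $n\ge3$ of its
open edges designated as (unlabelled) \emph{legs}. Either $n$ is even and
there is no other open edge (the tree is \emph{closed}), or there is exactly
one other, $e_\infty$, thought of as leading to $\infty$ (the tree is
\emph{open}). The \emph{genus} $g$ is defined by $n\in\{2g+1,2g+2\}$.
\end{definition}

\section{One-to-one correspondence (open case)}\label{s:open}

In this section we compare each of the three objects with stable trees.
Closed objects need no extra work, so we include them.

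\begin{theorem}\label{bij}
The constructions below give genus-preserving bijections on isomorphism
classes
\begin{gather*}
 \{\text{open stable trees}\}\xrightarrow{\ \CP\ }
 \{\text{cluster pictures}\},\\
 \{\text{stable trees}\}\xrightarrow{\ \TT\ }\{\text{BY trees}\}
 \xrightarrow{\ \GG\ }\{\text{hyperelliptic graphs}\},
\end{gather*}
the second line both for open and for closed objects.
\end{theorem}

\begin{proof}
The three arrows are Propositions \ref{pC}, \ref{pT} and \ref{pG}.
\end{proof}

\subsection{Stable trees $\leftrightarrow$ cluster pictures}

\begin{construction}[$\CP(S)$]
Let $S$ be an open stable tree and $X$ its set of legs. Each edge $e$, open or
closed, gives a cluster: the set of legs whose path to $\infty$ uses $e$. The
cluster of a vertex is that of its edge towards $\infty$, and the distances
between these clusters are those in $S$.
\end{construction}

\begin{proposition}\label{pC}
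$\CP$ is a genus-preserving bijection.
\end{proposition}

\begin{proof}
The legs give the singletons and $e_\infty$ gives $X$. The clusters of two
edges are disjoint unless one edge lies on the path from the other to
$\infty$. In that case they are nested, and strictly so because degrees are at
least~3. Hence $\CP(S)$ is a cluster picture, and $S$ is recovered by taking a
vertex for each proper cluster and a leg for each singleton, joining children
to parents, and attaching $e_\infty$ at $X$. This recipe turns any cluster
picture into an open stable tree with those clusters, since a proper cluster
has at least two children. The genus is preserved as $n=|X|$.
\end{proof}

\subsection{Stable trees $\leftrightarrow$ BY trees}

\begin{lemma}[Parity]\label{parity}
The edges of a stable tree have a unique blue/yellow colouring in which the
legs are blue and every vertex meets an even number of blue edges.
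\end{lemma}

\begin{proof}
Cut an edge $e$ that is not a leg, and take a side not containing $\infty$.
Summing the numbers of blue edges at the vertices of that side shows that $e$
must be blue exactly when the side has an odd number of legs. In the closed
case both sides give the same answer, as $n$ is even.

This colouring works. In the closed case, the numbers of legs in the branches
at a vertex add up to the even number $n$. In the open case the blue edges are
the odd clusters, and the size of a proper cluster is the sum of the sizes of
its children.
\end{proof}

\begin{construction}[$\TT(S)$]
Colour the edges of $S$ by Lemma~\ref{parity}. A vertex with no blue edges
becomes yellow of genus 0, and one with $2h+2$ blue edges becomes blue of
genus $h$. Then delete the legs and double the lengths of the yellow edges.
\end{construction}

\begin{proposition}\label{pT}
$\TT$ is a genus-preserving bijection.
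\end{proposition}

\begin{proof}
To undo the construction we must halve the yellow lengths and attach
$2g(v)+2-b(v)$ legs at each blue vertex $v$. Axiom (T3) says that this number
is non-negative. A blue vertex then has degree $2g(v)+2+y(v)$, which is at
least 3 exactly when (T2) holds, and (T1) is the corresponding condition at
yellow vertices. The resulting colouring is the one in Lemma~\ref{parity}, by
uniqueness.

It remains to count the legs. The sum of $2-b(v)$ over a component of $T_b$ is
2, or 1 if the component contains the open edge. By \eqref{genusT}, there are
$n=2g(T)+2$ legs, or $2g(T)+1$ if $T$ has a blue open edge. So the genera
agree, and $n$ is even in the closed case. Finally, as degrees are at least 3,
$n<3$ could only occur for one vertex with two legs and $e_\infty$, where $T$
is trivial.
\end{proof}

\subsection{BY trees $\leftrightarrow$ hyperelliptic graphs}

In a graph with genera and an involution, call a vertex a \emph{fold} if it is
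fixed, has genus 0 and degree 2, and its two edges are swapped.

\begin{construction}[$\GG(T)$]
Let $D(T)$ be $T\times\{\pm1\}$ with $(x,1)$ and $(x,-1)$ identified for
$x\in T_b$, and let $\iota$ change the sign. Vertices inherit their genus from
$T$, and closed edges get half the length they have in $T$. If two folds are
adjacent, then $D(T)$ is the circle and we put $\GG(T)=D(T)$. Otherwise
$\GG(T)$ is $D(T)$ with its folds erased.
\end{construction}

\begin{proposition}\label{pG}
$\GG$ is a genus-preserving bijection.
\end{proposition}

\begin{proof}
Given a hyperelliptic graph $G$, form $G^*$ by inserting a fold at the
midpoint of every edge that $\iota$ reverses. Unless $G$ is the circle it has
no folds of its own, so erasing folds undoes this. Thus hyperelliptic graphs
correspond to non-trivial graphs $G^*$ in which $\iota$ reverses no edge, and
which satisfy (G1), (G3), (G4) and
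\begin{itemize}
\item[(G2$^*$)] every vertex of genus 0 is a fold or has degree at least 3.
\end{itemize}
For such a graph, let $T$ be the quotient tree with lengths doubled. Colour
the image of the fixed subgraph blue and the rest yellow. As $T$ is a tree, it
lifts edge by edge to a section $s:T\to G^*$. Then $(x,1)\mapsto s(x)$,
$(x,-1)\mapsto\iota s(x)$ is an isomorphism $D(T)\to G^*$. Conversely, the
quotient of $D(T)$ is $T$.

So we need only compare the axioms for $D(T)$ and for $T$. Over a yellow
vertex, (G1) and (G2$^*$) amount to (T1). Over a blue vertex, (G3) is (T3).
Granted this, a blue vertex of genus 0 has $b\le2$. Its preimage has degree
$b+2y$, and is a fold exactly when $(b,y)=(0,1)$. Hence (G2$^*$) holds there
if and only if $y\ge1$, which is (T2).

Finally, $D(T)$ is connected, with Euler characteristic
$2\chi(T)-\chi(T_b)=2-c$. So $\rk H_1(D(T))=c-1$, and the genera agree by
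\eqref{genusT}.
\end{proof}

We abbreviate $\GG(\TT(S))$ to $\GG(S)$.

\section{One-to-one correspondence (closed case)}\label{s:closed}

\begin{construction}[$S_p$]
Let $S$ be a closed stable tree. View each leg as a half-line and complete it
with a point at infinity, its \emph{end}. For any point $p$ of the completed
tree, define an open stable tree $S_p$ of the same genus:
\begin{itemize}
\item if $p$ is an end, rename its leg $e_\infty$;
\item otherwise make $p$ a vertex, if it is not one, and attach $e_\infty$
there.
\end{itemize}
\end{construction}

Every open stable tree is $S_p$ for a pair $(S,p)$ that is unique up to
isomorphism. Indeed, if it has an odd number of legs, we must declare
$e_\infty$ a leg. If the number is even, we must delete $e_\infty$ and erase
its vertex if that now has degree 2.

\begin{theorem}\label{closed}
Let $S$ and $S'$ be closed stable trees, with points $p$ and $p'$.
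\begin{enumerate}
\item $\CP(S_p)$ and $\CP(S'_{p'})$ are equivalent if and only if $S\cong S'$.
\item The cores of $\TT(S_p)$ and $\GG(S_p)$ exist, and are $\TT(S)$ and
$\GG(S)$.
\item $\CP(S_p)$ is balanced for exactly one $p$.
\end{enumerate}
\end{theorem}

The three parts are Propositions \ref{slide}, \ref{core} and \ref{balanced}
below.

\begin{proof}[Proof of Theorems \ref{main} and \ref{open}]
By Theorem~\ref{bij}, cluster pictures, open BY trees and open hyperelliptic
graphs are each classified by the pairs $(S,p)$, while closed BY trees and
closed hyperelliptic graphs are each classified by the trees $S$. By
Theorem~\ref{closed}, passing to the equivalence class or to the core forgets
$p$, and each $S$ carries one balanced picture.
\end{proof}

\subsection{Equivalence: cluster pictures}

\begin{proposition}\label{slide}
The moves \textup{(a)} and \textup{(b)} are exactly the steps
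$\CP(S_p)\to\CP(S_q)$ in which $q$ is interior to an edge or leg $e$ of $S$
and $p$ is an extremity of $e$. Hence the equivalence classes are the sets
$\{\CP(S_p)\}_p$, one for each $S$.
\end{proposition}

\begin{proof}
Move (a) applies to $\CP(S_p)$ exactly when $p$ is a vertex of $S$, and
choosing $\s<X$ means choosing an edge $e$ at $p$. Take $q$ inside $e$. In
$S_q$, the vertex $q$ has cluster $X$, the vertex $p$ has cluster
$X\setminus\s$, and the other vertices keep their clusters. This is move (a).

Move (b) applies exactly when $p$ is the end of a leg $e$. Take $q$ inside
$e$. In $S_q$ there is one more leg $r$, the vertex $q$ has cluster
$X\cup\{r\}$, and the other vertices keep their clusters. This is move (b).

In both cases the matching of Definition~\ref{moves} is the identity on the
vertices of $S$. So the condition on the new metric is that the metric of $S$
be unchanged, which leaves just the choice of $q$ in $e$.

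Thus the moves preserve $S$. As $S$ is connected, any two of its points are
linked by such steps and their inverses.
\end{proof}

\begin{example}
Let $S$ have two vertices, $u$ with four legs and $v$ with two. Up to
symmetry, and ignoring lengths, there are seven positions for $p$. They give
the seven pictures whose core graph is a vertex of genus 1 with a loop:
\[
\begin{array}{ll@{\qquad}ll}
u & (\rt\rt\rt\rt(\rt\rt)) & v & ((\rt\rt\rt\rt)\rt\rt)\\
\text{in a leg at }u & ((\rt\rt\rt(\rt\rt))\rt) &
\text{in a leg at }v & (((\rt\rt\rt\rt)\rt)\rt)\\
\text{end of that leg} & (\rt\rt\rt(\rt\rt)) &
\text{end of that leg} & ((\rt\rt\rt\rt)\rt)\\
\text{in the edge }uv & ((\rt\rt\rt\rt)(\rt\rt))
\end{array}
\]
\end{example}

\subsection{Equivalence: BY trees and hyperelliptic graphs}

\begin{proposition}\label{core}
$\TT(S)$ and $\GG(S)$ are the largest closed subobjects of $\TT(S_p)$ and
$\GG(S_p)$.
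\end{proposition}

\begin{proof}
Carry the colouring of $S$ over to $S_p$, making $e_\infty$ yellow if it is a
new edge. This satisfies the conditions of Lemma~\ref{parity}, so it is the
colouring of $S_p$. Hence the vertices of $S$ keep their colours and genera,
and if $p$ is a new vertex it has genus 0 and the colour of the edge it
subdivides. So $\TT(S_p)$ is $\TT(S)$, possibly subdivided at $p$, with a ray
attached. The ray is just $e_\infty$ unless $p$ is inside a leg, when it
consists of a blue edge, the vertex $p$ and $e_\infty$.

A closed subobject has no open edges. In the last case it therefore cannot
contain $p$, which would violate (T2) in the tree and (G2) in the graph. So it
lies in $\TT(S)$, or in the preimage of $\TT(S)$. These two are themselves
closed subobjects, since erasing their superfluous vertices gives $\TT(S)$ and
$\GG(S)$.
\end{proof}

\subsection{Balanced cluster pictures}

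\begin{proposition}\label{balanced}
There is exactly one $p$ for which $\CP(S_p)$ is balanced. It is a vertex or
the midpoint of a closed edge.
\end{proposition}

\begin{proof}
Direct each edge of $S$ towards the side with more ends, and leave it
undirected if there is a tie. Legs point to their vertices. By definition,
$\CP(S_p)$ is balanced exactly when $p$ is a vertex whose edges are all
incoming, or the midpoint of an undirected edge. Following arrows until we are
stuck, we find such a vertex or edge, say $z$.

At any vertex at most one edge fails to be incoming, since two such edges
would have all $2g+2$ ends beyond them and leave none for a third. Working
outwards from $z$, we see that every other edge points towards $z$. So $z$ is
unique.
\end{proof}

\subsection{Summary of the correspondence}

Theorems \ref{main} and \ref{open} are now proved. We also read off the
dictionary that accompanies them in \cite[\S5]{DDMM}. Let $\Sigma=\CP(S_p)$
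have genus $g\ge2$. A \emph{twin} is a cluster of size 2, and a \emph{cotwin}
is the parent of a cluster of size $2g$ whose complement is not a twin. The
other proper clusters are \emph{principal}, except for $X$ when it is even
with two children. A cluster with $2h+1$ or $2h+2$ odd children has
\emph{genus} $h$.

The vertices of $S$ are the proper clusters, with the same exception. Two are
adjacent when one is a child of the other, or both are children of the omitted
$X$. The genus 0 leaves of $\TT(S)$, over which the folds lie, are the
vertices of $S$ with two legs and one further edge; equivalently, those having
a branch with $2g$ ends. Such a vertex is a twin if $p$ lies in that branch
and a cotwin otherwise, and all twins and cotwins arise in this way. So the
constructions give the following table.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.33\textwidth}|p{0.25\textwidth}|p{0.29\textwidth}|}
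\hline
$\Sigma$ & $\TT(S)$ & $\GG(S)$\\ \hline\hline
principal, not \"ubereven, of genus $h$ &
blue vertex of genus $h$, not a genus 0 leaf &
fixed vertex of genus $h$\\ \hline
principal, \"ubereven & yellow vertex & two swapped vertices\\ \hline
twin or cotwin, at distance $d$ from its neighbour $\s$ &
genus 0 leaf on an edge of length $2d$ &
reversed edge of length $2d$; a loop unless $\s$ is \"ubereven\\ \hline
adjacent principal clusters at distance $d$, the smaller odd &
blue edge of length $d$ & fixed edge of length $d/2$\\ \hline
the same, the smaller even &
yellow edge of length $2d$ & two swapped edges of length $d$\\ \hline
\end{tabular}
\end{center}

\section{Automorphisms and the lattice $\Lambda$}\label{s:inv}

In this section we prove Theorem~\ref{inv}; it is the combination of
Propositions \ref{aut} and \ref{lat}. Let $\Sigma$, $T$ and $G$ come from
$S_p$. A section identifies $G^*$ with $D(T)$, as in Proposition~\ref{pG}. By
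Lemma~\ref{parity}, the yellow edges of $T$ are the even clusters, and its
yellow vertices are the \"ubereven ones.

\subsection{Automorphisms}

\begin{definition}[Automorphisms]
An element of $\Aut T$ is a pair $(\alpha,\epsilon)$, where $\alpha$ is an
automorphism of the tree preserving colours and genera, and $\epsilon$ gives a
sign to each component of $T\setminus T_b$. For $\Aut\Sigma$, $\alpha$ is a
permutation of the proper clusters preserving sizes, inclusions and distances,
and $\epsilon$ gives a sign to each even cluster, an \"ubereven cluster having
the same sign as its children. In both groups
$(\alpha,\epsilon)(\beta,\epsilon')=
(\alpha\beta,(\epsilon\circ\beta)\,\epsilon')$.
\end{definition}

\begin{proposition}\label{aut}
We have $\Aut G\cong\Aut T\cong\Aut\Sigma$ and
$\Aut\tilde G\cong\Aut\tilde T$, compatibly with restriction. If $\Sigma$ is
balanced, restriction to the core is onto, with kernel as in
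Theorem~\ref{inv}.
\end{proposition}

\begin{proof}
An automorphism of $G$ is the same as one of $D(T)$. It induces some $\alpha$
on $T$, and over each yellow component it either keeps or swaps the sheets. So
it is $(x,\eta)\mapsto(\alpha x,\epsilon(x)\eta)$ for a unique pair
$(\alpha,\epsilon)$. All pairs occur, and they compose by the stated rule. The
same applies to the cores.

The objects $T$, $S_p$ and $\Sigma$ determine one another on a common set of
vertices, so $T$ and $\Sigma$ admit the same permutations $\alpha$. For both,
$\epsilon$ is a choice of signs on the yellow edges that agree at each yellow
vertex.

If $\Sigma$ is balanced, every $\alpha$ on $\tilde T=\TT(S)$ extends to $S$.
It therefore fixes $p$, by Proposition~\ref{balanced}, and extends uniquely to
$T=\tilde T\cup e_\infty$. The sign on $e_\infty$ is forced if $p$ is yellow,
that is, if $X$ is \"ubereven, and is free otherwise.
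\end{proof}

\subsection{The homology lattice}

\begin{definition}[The lattice $\Lambda$]
Put $\Lambda_G=H_1(G)$ and $\Lambda_T=H_1(T,T_b)$. The latter is the group of
chains of closed yellow edges whose boundary is supported on blue vertices,
and $(\alpha,\epsilon)$ acts on it by $e\mapsto\epsilon(e)\alpha(e)$. In both
pairings distinct edges are orthogonal and $\langle e,e\rangle$ is the length
of $e$.

Let $\cE$ be the set of even clusters that are neither \"ubereven nor $X$. For
$\s\in\cE$, let $\hat\s$ be the first non-\"ubereven cluster above $\s$, or
$X$ if there is none. Then $\Lambda_\Sigma$ consists of the sums
$\sum\lambda_\s\s\in\Z[\cE]$, subject to $\sum_{\hat\s=X}\lambda_\s=0$ if $X$
is \"ubereven. The action is $\s\mapsto\epsilon(\s)\alpha(\s)$. The pairing
$\langle\s,\ft\rangle$ is $2\delta(\s\wedge\ft,\hat\s)$ if $\hat\s=\hat\ft$
and 0 otherwise, where $\s\wedge\ft$ is the smallest cluster containing $\s$
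and $\ft$.
\end{definition}

\begin{proposition}\label{lat}
The lattices of $\tilde G$, $\tilde T$, $G$, $T$ and $\Sigma$ are
equivariantly isometric.
\end{proposition}

\begin{proof}
A cycle on $D(T)$ projects to a cycle on the tree $T$, which must be zero. So
it has the form $z^+-z^-$, where $z^\pm$ are the two lifts of a yellow chain
$z$. Such a difference is a cycle exactly when $\partial z$ is supported on
blue vertices. Hence $\Lambda_G\cong\Lambda_T$. This is equivariant by the
formula in the previous proof, and an isometry because each yellow edge has
two lifts of half its length. Likewise
$\Lambda_{\tilde G}\cong\Lambda_{\tilde T}$. The ray in
Proposition~\ref{core} has no closed yellow edge, so every cycle of $G$ lies
in $\tilde G$, and $\Lambda_G=\Lambda_{\tilde G}$.

For even $\s\ne X$, let $e_\s$ be its edge, oriented towards $\infty$. The
chain $\sum\lambda_\s e_\s$ has no boundary at an \"ubereven $\s\ne X$ exactly
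when $\lambda_\s=\sum_{\ft<\s}\lambda_\ft$. These equations leave the
$\lambda_\s$ with $\s\in\cE$ free and determine the others. So their solutions
are the chains $\sum_{\s\in\cE}\lambda_\s\gamma_\s$, where $\gamma_\s$ is the
path from $\s$ to $\hat\s$. If $X$ is \"ubereven there is one more equation,
$\sum_{\hat\s=X}\lambda_\s=0$. Thus $\s\mapsto\gamma_\s$ gives
$\Lambda_\Sigma\cong\Lambda_T$.

This is equivariant because $\epsilon$ is constant on the edges of
$\gamma_\s$. The paths $\gamma_\s$ and $\gamma_\ft$ share no edge unless
$\hat\s=\hat\ft$. In that case they share the path from $\s\wedge\ft$ to
$\hat\s$, whose length in $T$ is $2\delta(\s\wedge\ft,\hat\s)$.
\end{proof}

\end{document}
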